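\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rr}{\mathbf{R}}
\newcommand{\zz}{\mathbf{Z}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{A short proof of Fuglede's conjecture for two intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of \L aba's classification of the spectra of a
union of two intervals, and hence of Fuglede's conjecture for such sets,
using only Parseval's formula and ordinary Fourier series.
Mathematics Subject Classification: 42A99.
\end{abstract}

\section{The results}

Let $\Omega\subset\rr$ have measure $1$, and write
$e_\lambda(x)=e^{2\pi i\lambda x}$. We call $\Lambda\subset\rr$ a
{\it spectrum} for $\Omega$ if $\{e_\lambda\}_{\lambda\in\Lambda}$ is an
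orthonormal basis of $L^2(\Omega)$. We call $T\subset\rr$ a {\it tiling
set} for $\Omega$ if the translates $\Omega+t$, $t\in T$, partition $\rr$
up to null sets. The set $\Omega$ is {\it spectral} if it has a spectrum,
and it {\it tiles} $\rr$ if it has a tiling set.

Fuglede's conjecture \cite{Fug} asserts that these two properties are
equivalent, on the line and likewise in $\rr^d$. It fails in high
dimensions \cite{Tao}, but \L aba \cite{L} proved it for unions of two
intervals and found all their spectra. The case of three intervals was
settled in \cite{BKKM} and in the recent preprint \cite{Shi}; see
\cite{Bell} for spectral unions of four intervals.

The two-interval theorem already has several proofs. \L aba divides the
zeros of $\hat\chi_\Omega$ into three families, determines how a spectrum
can meet each of them, and then counts cosets. Bose and Madan \cite{BM}
gave a simpler proof that spectrality implies tiling. They embed the
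spectrum in $\mathbf{C}^4$, and combine a dimension bound, a periodicity
lemma and Landau's density theorem with a case analysis of the
intersections of two circles. The treatments in \cite{JPT}, \cite{DJ} and
\cite{Shi} are based on self-adjoint extensions of $-i\,d/dx$ and their
unitary boundary matrices.

In this note we replace these arguments by a weighted average of the
orthogonality relations. After a translation and possibly a reflection, a
union of two disjoint intervals of total length $1$ takes the form:
\begin{equation}
\Omega=(0,r)\cup(a,b),\qquad 0<r\le\half,\quad a\ge r,\quad b=a+1-r.
\label{omega}
\end{equation}
We prove both theorems of \cite{L} in full.

\begin{theorem}[\L aba]
Let $\Omega$ be given by \eqref{omega}, and let $0\in\Lambda\subset\rr$.
Then $\Lambda$ is a spectrum for $\Omega$ if and only if at least one of
these conditions is satisfied:

\smallskip
(i) $a-r$ is an integer and $\Lambda=\zz$;

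\smallskip
(ii) $r=\half$, $n=2a$ is an integer, and
$\Lambda=2\zz\cup(\frac pn+2\zz)$ with $p$ an odd integer.
\label{thm1}
\end{theorem}

\begin{theorem}[\L aba]
A union of two disjoint intervals of total length $1$ is spectral if and
only if it tiles $\rr$.
\label{thm2}
\end{theorem}

Any spectrum can be translated so as to contain $0$. Hence, by Theorem
\ref{thm1}, the set \eqref{omega} is spectral exactly when:
\begin{equation}
a-r\in\zz,\qquad\text{or}\qquad r=\half\ \text{ and }\ 2a\in\zz.
\label{cond}
\end{equation}
Proposition \ref{prop1} shows that \eqref{cond} also characterizes tiling,
and Theorem \ref{thm2} follows.

The main difficulty in Theorem \ref{thm1} is the case $r<\half$, and the
idea there is as follows. For $\lambda\in\Lambda$, orthogonality to the
constant function gives
\[
e_\lambda(b)=1+e_\lambda(a)-e_\lambda(r).
\]
Parseval's formula provides positive weights on $\Lambda$ with respect to
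which $e_\lambda(a)$ and $e_\lambda(r)$ have mean $0$. The unimodular
numbers $e_\lambda(b)$ then have mean $1$, so they are all equal to $1$.
This forces $\Lambda\subset\zz$. We do not need to describe the zeros of
$\hat\chi_\Omega$, or to know beforehand anything about the density or
periodicity of $\Lambda$.

The ingredients of this argument are known. Parseval's formula is applied
in \cite{L} to functions supported in the shorter interval. Our identity
\eqref{parseval} is a form of the local translation property of spectral
sets (see \cite{DJ}), and of the vanishing of the Fourier transform of
$\sum_{\lambda\in\Lambda}\delta_\lambda$ on
$(\Omega-\Omega)\setminus\{0\}$, used in \cite{K}. Such vanishing is
combined with orthogonality in the weak tiling theorem of Lev and Matolcsi
\cite{LM}, and our averaged relation is analogous to the endpoint identity
for weak tilings in \cite[Section 3]{KLM}. Our contribution is the direct
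averaging argument of Lemma \ref{average}, which we have not seen
elsewhere. None of the results cited above is used in the proofs.

\section{Tiling implies spectrum}

\begin{proposition}
The set \eqref{omega} tiles $\rr$ if and only if \eqref{cond} holds.
\label{prop1}
\end{proposition}

\begin{proof}
If $a-r\in\zz$, then $\zz$ is a tiling set. If $r=\half$ and $n=2a\in\zz$,
the sets $\Omega+\frac j2$, $j=0,\dots,n-1$, tile the interval $(0,n)$,
which in turn tiles $\rr$.

Conversely, let $T$ be a tiling set. The intervals $(t,t+r)$ and
$(t+a,t+b)$, $t\in T$, have length at least $r$ and partition $\rr$ up to
a null set, so they lie end to end. If $r=\half$, they all have length
$\half$. The left endpoints $t$ and $t+a$ then differ by a multiple of
$\half$, as required.

Let $r<\half$. As observed in \cite{L}, two short intervals cannot be
adjacent, since their long partners would overlap. So both neighbours of
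$(t,t+r)$ are long, which means that:
\[
T-b\subset T,\qquad T-(a-r)\subset T.
\]
These inclusions are equalities, because every translate of $T$ is a
tiling set and no proper subset of $T$ is one. Thus $b$, $a-r$, and their
difference $1$ are periods of $T$. Fix $t\in T$. The disjoint sets
$\Omega+t+k$, $k\in\zz$, meet each unit interval in total measure
$|\Omega|=1$, leaving no room for another tile. Hence $T=t+\zz$, and its
period $a-r$ is an integer.
\end{proof}

The next proposition is the ``if'' part of Theorem \ref{thm1}. Its proof
is essentially that of \cite{L}.

\begin{proposition}
Each of the conditions (i), (ii) of Theorem \ref{thm1} implies that
$\Lambda$ is a spectrum for $\Omega$.
\label{prop2}
\end{proposition}

\begin{proof}
In case {\it(i)}, move $(a,b)$ to the left by the integer $a-r$. This
identifies $L^2(\Omega)$ with $L^2(0,1)$ and preserves each $e_k$,
$k\in\zz$.

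In case {\it(ii)}, identify $F\in L^2(\Omega)$ with the pair
$(F(x),F(x+a))$ of functions on $(0,\half)$. Then $e_\lambda$ becomes
$(e_\lambda,e_\lambda)$ for $\lambda\in2\zz$, and $(e_\lambda,-e_\lambda)$
for $\lambda\in\frac pn+2\zz$. The exponentials with frequencies in any
one coset of $2\zz$ form an orthogonal basis of $L^2(0,\half)$. Our two
families are therefore orthonormal bases of the subspaces $\{(g,g)\}$ and
$\{(g,-g)\}$, which are orthogonal complements of each other.
\end{proof}

\section{Orthogonality}

From now on $\Lambda$ is a spectrum for the set \eqref{omega}, with
$0\in\Lambda$. We have $2\pi i\lambda\int_\Omega e_\lambda(x)\,dx=0$ for
every $\lambda\in\Lambda-\Lambda$, that is:
\begin{equation}
1+e_\lambda(a)=e_\lambda(r)+e_\lambda(b).
\label{orth}
\end{equation}
In particular, \eqref{orth} holds for every $\lambda\in\Lambda$. For
intervals of equal length this relation factors, and we can argue as in
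the last step of \cite[Section 3]{L}.

\begin{lemma}
If $r=\half$, then $e_\lambda(a)=-1$ for all
$\lambda\in\Lambda\setminus2\zz$, and
$\Lambda\subset2\zz\cup(\theta+2\zz)$ for some $\theta\notin2\zz$.
\label{equal}
\end{lemma}

\begin{proof}
Here \eqref{orth} reads $(1-e^{\pi i\lambda})(1+e_\lambda(a))=0$, which
gives the first claim. If $\lambda,\mu\in\Lambda\setminus2\zz$, it follows
that $e_{\lambda-\mu}(a)=1$. The same equation, applied to $\lambda-\mu$,
now yields $\lambda-\mu\in2\zz$.
\end{proof}

\section{Completeness}

Put $\varepsilon=\min(r,1-2r)$ if $r<\half$, and $\varepsilon=\half$ if
$r=\half$. Let $f(x)=ce^{-x}\chi_{(0,\varepsilon)}(x)$, where $c>0$ is
chosen so that $\|f\|_2=1$, and define:
\[
w(\lambda)=\Big|\int f(x)e^{-2\pi i\lambda x}dx\Big|^2
=c^2\,\frac{|1-e^{-\varepsilon}e^{-2\pi i\lambda\varepsilon}|^2}
{1+4\pi^2\lambda^2}.
\]
The factor $e^{-x}$ serves only to ensure that $w(\lambda)>0$ for all real
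$\lambda$.

Write $f_s(x)=f(x-s)$. If $f_s$ and $f_t$ both vanish outside $\Omega$,
Parseval's formula in $L^2(\Omega)$ gives:
\begin{equation}
\sum_{\lambda\in\Lambda}w(\lambda)e_\lambda(t-s)=\langle f_s,f_t\rangle.
\label{parseval}
\end{equation}
Taking $s=t=0$, we obtain:
\begin{equation}
\sum_{\lambda\in\Lambda}w(\lambda)=1.
\label{mass}
\end{equation}

\begin{lemma}
If $r<\half$, then $\lambda$ and $\lambda(a-r)$ are integers for all
$\lambda\in\Lambda$.
\label{average}
\end{lemma}

\begin{proof}
Since $\varepsilon\le r\le a$ and $a+r+\varepsilon\le b$, the intervals of
length $\varepsilon$ starting at $0$, $a$ and $a+r$ are disjoint and lie
in $\Omega$. Applying \eqref{parseval} with $(s,t)=(0,a)$ and
$(s,t)=(a,a+r)$, we find that:
\[
\sum_{\lambda\in\Lambda}w(\lambda)e_\lambda(a)=0,\qquad
\sum_{\lambda\in\Lambda}w(\lambda)e_\lambda(r)=0.
\]
Now multiply \eqref{orth} by $w(\lambda)$ and sum over $\Lambda$; all sums
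converge absolutely by \eqref{mass}. What remains is:
\[
\sum_{\lambda\in\Lambda}w(\lambda)\big(1-e_\lambda(b)\big)=0.
\]
Each term has positive real part unless $e_\lambda(b)=1$. Hence
$e_\lambda(b)=1$ for all $\lambda\in\Lambda$, and then
$e_\lambda(a)=e_\lambda(r)$ by \eqref{orth}. Thus $\lambda b$ and
$\lambda(a-r)$ are integers, and so is their difference $\lambda$.
\end{proof}

\begin{lemma}
If $\Lambda\subset2\zz\cup(\theta+2\zz)$ with $\theta\notin2\zz$, then
$\Lambda=2\zz\cup(\theta+2\zz)$.
\label{full}
\end{lemma}

\begin{proof}
As $\lambda$ runs over a coset of $2\zz$, the functions
$\sqrt2\,e_\lambda$ form an orthonormal basis of $L^2(0,\half)$. Since $f$
is a unit vector in this space, the sum of $w$ over each coset is $\half$.
The sum of $w$ over $2\zz\cup(\theta+2\zz)$ is therefore $1$. By
\eqref{mass} and the positivity of $w$, no point of this set can be
missing from $\Lambda$.
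\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm1}]
In view of Proposition \ref{prop2}, it remains to show that our spectrum
$\Lambda$ satisfies {\it(i)} or {\it(ii)}.

If $r<\half$, then $\Lambda\subset\zz$ by Lemma \ref{average}, and so
$\Lambda=\zz$ by Lemma \ref{full} with $\theta=1$. Taking $\lambda=1$ in
Lemma \ref{average}, we get $a-r\in\zz$. This is {\it(i)}.

If $r=\half$, Lemmas \ref{equal} and \ref{full} give
$\Lambda=2\zz\cup(\theta+2\zz)$ with $\theta\notin2\zz$. By Lemma
\ref{equal}, both $\theta a$ and $(\theta+2)a$ belong to $\zz+\half$.
Hence $n=2a$ is a positive integer and $p=n\theta$ is an odd integer.
This is {\it(ii)}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bell} A. O. Bell, {\it Spectral unions of four intervals tile the
real line}, preprint (2026), arXiv:2610.37975.

\bibitem{BKKM} D. Bose, C. P. Anil Kumar, R. Krishnan, S. Madan, {\it On
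Fuglede's conjecture for three intervals}, Online J. Anal. Comb. 5 (2010);
arXiv:0803.0049.

\bibitem{BM} D. Bose, S. Madan, {\it ``Spectral implies tiling'' for three
intervals revisited}, Forum Math. 26 (2014); arXiv:1107.5209.

\bibitem{DJ} D. E. Dutkay, P. E. T. Jorgensen, {\it Unitary groups and
spectral sets}, J. Funct. Anal. 268 (2015); arXiv:1205.4351.

\bibitem{Fug} B. Fuglede, {\it Commuting self-adjoint partial differential
operators and a group theoretic problem}, J. Funct. Anal. 16 (1974),
101--121.

\bibitem{JPT} P. E. T. Jorgensen, S. Pedersen, F. Tian, {\it Momentum
operators in two intervals: spectra and phase transition}, Complex Anal.
Oper. Theory 7 (2013); arXiv:1110.5948.

\bibitem{K} M. N. Kolountzakis, {\it Non-symmetric convex domains have no
basis of exponentials}, Illinois J. Math. 44 (2000), 542--550.

\bibitem{KLM} M. N. Kolountzakis, N. Lev, M. Matolcsi, {\it Geometric
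implications of weak tiling}, arXiv:2506.23631 (2025).

\bibitem{L} I. \L aba, {\it Fuglede's conjecture for a union of two
intervals}, Proc. Amer. Math. Soc. 129 (2001), 2965--2972;
arXiv:math/0002067.

\bibitem{LM} N. Lev, M. Matolcsi, {\it The Fuglede conjecture for convex
domains is true in all dimensions}, Acta Math. 228 (2022), 385--420.

\bibitem{Shi} R. Shi, {\it Fuglede's conjecture holds for three
intervals}, preprint (2026), arXiv:2607.24005.

\bibitem{Tao} T. Tao, {\it Fuglede's conjecture is false in 5 and higher
dimensions}, Math. Res. Lett. 11 (2004), 251--258.

\end{thebibliography}

\end{document}
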